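\documentclass[amsmath,amssymb,12pt]{revtex4-1}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Irreversibility in $N$-body system. Contraction of phase volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that weak retardation of pair forces violates Liouville's theorem with a definite sign. The phase volume contracts at the rate $\frac{4}{3c^3}\sum_{i<j} r_{ij}^3\tr K_{ij}^2/(m_im_j)$, where $K_{ij}$ is the Hessian of the pair potential, up to an explicit error of higher order in $1/c$. The number of particles and their masses are arbitrary, the forces are nonlinear, and the delays depend on the motion. Where the rate exceeds the error, the recurrent states form a set of measure zero. It is also proved that every equilibrium of coupled particles is linearly unstable when the delays are below a threshold that does not depend on the number of particles.
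\end{abstract}

\maketitle

\section{Introduction}

A finite speed of propagation of forces singles out a direction of time. Zakharov~\cite{Toy,Zakh19} demonstrated this for small one-dimensional oscillations of two equal masses with a constant delay. He found growing and decaying modes, and concluded that retardation suffices for irreversibility of few-body and many-body systems alike. Related works treat the harmonic chain~\cite{Chain}, the lack of time-reversal symmetry of kinetic equations~\cite{Zakh16}, and the energy balance to first order in the delay; see the review~\cite{Review}.

It has been pointed out that the theorems of Liouville and Poincar\'e do not apply to retarded systems~\cite{Raju,Chain,Review}. This does not tell us whether the volume in the space of positions and velocities grows or shrinks, or whether recurrence really fails. On the mathematical side, Ryabov and Driver~\cite{Driver} and Chicone~\cite{Chicone} reduced equations with small prescribed delays to ordinary ones. The reduction was related to radiation damping in~\cite{CKMR}, and formal expansions for state-dependent delays were constructed in~\cite{Casal}. We know of no earlier result on the sign of the change of phase volume for a general system of particles.

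The present paper finds this sign and the rate, without assuming small oscillations or constant delays (Sec.~\ref{volume}). The failure of recurrence follows (Sec.~\ref{bounded}). The instability found in~\cite{Toy} is extended to any number of particles, any masses and any geometry (Sec.~\ref{small}).

We consider $N\ge2$ particles in $\mathbb R^d$, with masses $m_i$, positions $R_i$ and mutual distances $r_{ij}=|R_i-R_j|$. The forces have the following properties.
\begin{enumerate}
\item Particles at rest interact through $C^2$ potentials $W_{ij}(X)=W_{ji}(-X)$, which vanish for $|X|\ge L$. Some of them may vanish identically.
\item For some constants $k_{ij}=k_{ji}$, the Hessians $K_{ij}=\nabla\nabla W_{ij}$ satisfy, in the operator norm,
\begin{equation}\label{K}
\|K_{ij}(X)\|\le k_{ij},\qquad \|K_{ij}(X)-K_{ij}(X')\|\le k_{ij}\,\frac{|X-X'|}{L}.
\end{equation}
\item External forces $F_i(t,R_i)$ are allowed. They are continuous together with their spatial derivatives $\partial F_i$, and $\|\partial F_i\|\le k_i$.
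\end{enumerate}
Singular and long-range potentials are included as long as the distances stay in a compact subinterval of $(0,\infty)$, since a potential can be changed at distances that do not occur.

\section{Model with retardation}\label{model}

Each particle feels the static force from the retarded positions of the others:
\begin{equation}\label{motion}
\left\lbrace
\begin{array}{l}
\displaystyle m_i\ddot R_i(t)=F_i(t,R_i(t))-\sum_{j\ne i}\nabla W_{ij}\big(X_{ij}(t)\big);\\
\displaystyle X_{ij}(t)=R_i(t)-R_j\big(t-\tau_{ij}(t)\big),\qquad c\,\tau_{ij}(t)=|X_{ij}(t)|.
\end{array}
\right.
\end{equation}
Here $c$ is the speed of the interaction. For two equal masses on a line, the linearization of~(\ref{motion}) at equilibrium is the toy model of~\cite{Toy}.

For a configuration $R=(R_1,\dots,R_N)$ put
\begin{equation}
\omega_i^2(R)=\frac1{m_i}\sum_{j\ne i:\ r_{ij}<2L}k_{ij}.
\end{equation}
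Fix a frequency $\omega>0$ and a number $\beta>0$. We call $R$ \textbf{admissible} if all $r_{ij}>0$ and $k_i/m_i+\omega_i^2(R)\le\omega^2$ for every $i$. A \textbf{slow motion} on a time interval $I$ is a $C^1$ curve $R(t)$, defined on $I$ and at all earlier times, such that $|\dot R_i|\le\beta c$ throughout, while on $I$ the curve is admissible and solves~(\ref{motion}). Until Sec.~\ref{small} we assume
\begin{equation}\label{slow}
\beta\le\frac1{10},\qquad \eps=\omega h\le\frac1{10},\qquad\text{where } h=\frac Lc .
\end{equation}
These conditions involve only the speeds and the neighbourhood of each particle, and not $N$.

The function $\tau\mapsto c\tau-|R_i(t)-R_j(t-\tau)|$ increases with slope at least $(1-\beta)c$. Hence each delay is unique and positive. A pair contributes to~(\ref{motion}) only if $\tau_{ij}<h$, and then $r_{ij}\le(1+\beta)L<2L$.

We use the notation
\begin{equation}
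|x|=\max_i|x_i|,\qquad x^*(t)=\max_{t-h\le s\le t}|x(s)|,\qquad
\|(x,v)\|=\max\Big\{|x|,\frac{|v|}{4\omega}\Big\}.
\end{equation}

Let $R$ and $\tilde R$ be two slow motions, and let $x=\tilde R-R$. For a given pair,
\[
\tilde X-X=x_i(t)-x_j(t-\tau)+u\,(\tilde\tau-\tau),\qquad
c(\tilde\tau-\tau)=\frac{(\tilde X+X)\cdot(\tilde X-X)}{|\tilde X|+|X|},
\]
where $u$ is the mean velocity of $\tilde R_j$ between the two retarded times. Therefore
\begin{equation}\label{diff}
\tilde X-X=P\,[x_i(t)-x_j(t-\tau)],\qquad
P=\Big(1-\frac{u\,(\tilde X+X)^{\mathsf T}}{c\,(|\tilde X|+|X|)}\Big)^{-1},
\end{equation}
with $\|P\|\le\frac{10}9$ and $\|P-1\|\le\frac{10}9\beta$. If the pair contributes in either motion, we apply~(\ref{diff}) with that motion in the role of $R$ and get $|\tilde X-X|\le\frac{20}9x^*(t)$. Summation over the pairs bounds $|\ddot x_i|$ by $\big[k_i/m_i+\frac{20}9(\omega_i^2(R)+\omega_i^2(\tilde R))\big]x^*$, so that
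\begin{equation}\label{ineq}
|\ddot x(t)|\le5\omega^2x^*(t),\qquad t\in I.
\end{equation}

In the limit $\tilde R\to R$, formula~(\ref{diff}) gives the variational equations
\begin{equation}\label{var}
\ddot y_i(t)=-D_i(t)y_i(t)+\sum_{j\ne i}B_{ij}(t)\,y_j\big(t-\tau_{ij}(t)\big).
\end{equation}
Here $B_{ij}=K_{ij}(X_{ij})P_{ij}/m_i$, where $P_{ij}$ is the matrix $P$ for $\tilde R=R$, and $D_i=\sum_jB_{ij}-\partial F_i/m_i$. We have $B_{ij}=0$ unless $\tau_{ij}<h$, and
\begin{equation}\label{rows}
\sum_j\|B_{ij}\|\le\frac{10}9\,\omega_i^2,\qquad \|D_i\|+\sum_j\|B_{ij}\|\le\frac94\,\omega^2 .
\end{equation}
In particular, the solutions of~(\ref{var}) also satisfy~(\ref{ineq}).

Next we show that present positions and velocities control the recent past. The idea is that of Ryabov and Driver~\cite{Driver}. Let $x$ satisfy~(\ref{ineq}), put $\mu(t)=\|(x(t),\dot x(t))\|$, and assume one of two conditions:
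\begin{enumerate}
\item[(a)] $I=[0,T]$ and $x^*(0)\le2\mu(0)$;
\item[(b)] $I=\mathbb R$ and $|x(s)|=O(e^{4\omega|s|})$ as $s\to-\infty$.
\end{enumerate}
We claim that
\begin{equation}\label{cone}
x^*(t)\le3\mu(t),\qquad \mu(s)\le e^{4\omega|t-s|}\mu(t)\qquad(s,t\in I).
\end{equation}
Where the first inequality holds, $|\dot\mu|\le\max\{|\dot x|,|\ddot x|/4\omega\}\le4\omega\mu$ almost everywhere. So on any interval the first inequality implies the second. Note also that $e^{4\eps}<3/2$.

In case (a), if $\mu(0)=0$, then $x=0$ on $[-h,T]$ by Gronwall's inequality. Otherwise, suppose that $t$ is the first time at which $x^*(t)=3\mu(t)$. The second inequality on $[0,t]$ gives $\mu(t)>0$ and $x^*(t)\le2e^{4\eps}\mu(t)<3\mu(t)$, a contradiction.

In case (b), put $M=\sup_{s\le t}e^{-4\omega(t-s)}|x(s)|<\infty$. Taylor's formula
\begin{equation}\label{taylor}
x(s)=x(t)+(s-t)\dot x(t)+\int_s^t(s'-s)\,\ddot x(s')\,ds'
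\end{equation}
and~(\ref{ineq}) give $M\le\mu(t)+\frac5{16}e^{4\eps}M\le\mu(t)+M/2$. Hence $x^*(t)\le e^{4\eps}M\le3\mu(t)$, and~(\ref{cone}) is proved.

\section{Phase volume}\label{volume}

The change of phase volume is governed by the dependence of the acceleration of each particle on its own velocity. There is no self-force in~(\ref{motion}), so this dependence arises only through a signal that reaches another particle and returns. The shortest such signal passes twice through the same Hessian, which fixes the sign. Define
\begin{equation}\label{Gamma}
\Gamma_i(R)=\frac{2}{3c^3}\sum_{j\ne i}\frac{r_{ij}^3\,K_{ij}(R_i-R_j)^2}{m_im_j},\qquad
\sigma(R)=\sum_i\tr\Gamma_i=\frac4{3c^3}\sum_{i<j}\frac{r_{ij}^3\tr K_{ij}^2}{m_im_j}.
\end{equation}
The matrices $\Gamma_i$ are positive semidefinite for attraction and repulsion alike. The errors will be measured by
\begin{equation}
\eta=8\beta+20\eps^2,\qquad \sigma_0(R)=d\,\omega^2h^3\sum_i\omega_i^2(R).
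\end{equation}

Let $[t-3h,t]\subset I$. Let $y$ be a solution of~(\ref{var}) that satisfies~(\ref{cone}) and has the data
\begin{equation}\label{data}
y(t)=0,\qquad \dot y_i(t)=\xi,\qquad \dot y_j(t)=0\quad(j\ne i),\qquad |\xi|=1.
\end{equation}
We shall prove that
\begin{equation}\label{echo}
\big|\ddot y_i(t)+\Gamma_i\,\xi\big|\le\eta\,\omega^2\omega_i^2h^3,
\end{equation}
where $\Gamma_i$ and $\omega_i$ are taken at $R(t)$.

Here $\mu(t)=1/4\omega$. For $0\le\rho\le3h$, the bounds~(\ref{rows}) and~(\ref{cone}) give $|\ddot y(t-\rho)|\le\frac{27}{16}e^{12\eps}\omega\le6\omega$, and so $|y(t-\rho)|\le\rho+3\omega\rho^2\le2\rho$. For $0\le\rho\le2h$, a second use of~(\ref{rows}) gives $|\ddot y(t-\rho)|\le\frac92\omega^2(\rho+h)$, whence
\begin{equation}\label{free}
|y(t-\rho)+\rho\,\dot y(t)|\le\frac92\,\omega^2\Big(\frac{\rho^3}6+\frac{h\rho^2}2\Big)\le15\,\omega^2h^3 .
\end{equation}
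We insert~(\ref{free}) into the equation~(\ref{var}) for a particle $j\ne i$. For $0\le\rho\le h$ this yields
\begin{equation}
\big|\ddot y_j(t-\rho)+\big(\rho+\tau_{ji}(t-\rho)\big)B_{ji}(t-\rho)\,\xi\big|\le\frac{135}4\,\omega^4h^3 .
\end{equation}
By~(\ref{data}), $y_j(t-\tau)=\int_0^\tau(\tau-\rho)\,\ddot y_j(t-\rho)\,d\rho$. Substituting this into the equation for particle $i$ at time $t$, we find
\begin{equation}\label{Qsum}
\Big|\ddot y_i(t)+\sum_{j\ne i}\frac{Q_{ij}\,\xi}{m_im_j}\Big|\le\frac{10}9\cdot\frac{135}8\,\omega_i^2\omega^4h^5\le20\eps^2\omega^2\omega_i^2h^3,
\end{equation}
where, with $\tau=\tau_{ij}(t)$ and $\tau'=\tau_{ji}(t-\rho)$,
\begin{equation}\label{Q}
Q_{ij}=m_im_j\int_0^{\tau}(\tau-\rho)(\rho+\tau')\,B_{ij}(t)B_{ji}(t-\rho)\,d\rho
\end{equation}
if $\tau<h$, and $Q_{ij}=0$ otherwise.

It remains to evaluate $Q_{ij}$. Write $k=k_{ij}$, $X=X_{ij}(t)$, $X'=X_{ji}(t-\rho)$ and $K=K_{ij}(X)$. First let $\tau<h$. Then
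\[
|X+X'|\le|R_i(t)-R_i(t-\rho-\tau')|+|R_j(t-\rho)-R_j(t-\tau)|\le\beta(|X|+|X'|).
\]
Hence $|X+X'|\le\frac{20}9\beta|X|$ and $|\tau'-\tau|\le\frac{20}9\beta\tau$. Since $K_{ji}(X')=K_{ij}(-X')$, condition~(\ref{K}) gives
\[
\|m_iB_{ij}(t)-K\|\le\frac{10}9\beta k,\qquad \|m_jB_{ji}(t-\rho)-K\|\le\frac{10}3\beta k .
\]
Both $m_iB_{ij}$ and $m_jB_{ji}$ have norm at most $\frac{10}9k$. In~(\ref{Q}) we replace first $\tau'$ by $\tau$, and then $m_im_jB_{ij}B_{ji}$ by $K^2$. As $\int_0^\tau(\tau-\rho)(\rho+\tau)\,d\rho=\frac23\tau^3$, we obtain
\begin{equation}\label{Q1}
\|Q_{ij}-\Psi(X)\|\le\Big[\frac{1000}{729}+\frac23\Big(\frac{100}{81}+\frac{10}3\Big)\Big]\beta k^2h^3\le\frac92\,\beta k^2h^3,
\end{equation}
where $\Psi(X)=\frac2{3c^3}|X|^3K_{ij}(X)^2$. For $\tau\ge h$ both $Q_{ij}$ and $\Psi(X)$ vanish, so~(\ref{Q1}) still holds.

The function $\Psi$ vanishes for $|X|\ge L$ and has Lipschitz constant at most $\frac{10}3k^2h^3/L$. The vector $Y=R_i(t)-R_j(t-\min\{\tau,h\})$ lies within $\beta L$ of $R_i(t)-R_j(t)$. Also $\Psi(Y)=\Psi(X)$, because either $Y=X$ or both vectors have length at least $L$. Therefore
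\begin{equation}\label{Q2}
\big\|Q_{ij}-\Psi\big(R_i(t)-R_j(t)\big)\big\|\le\Big(\frac92+\frac{10}3\Big)\beta k^2h^3\le8\beta k_{ij}^2h^3 .
\end{equation}
For $r_{ij}\ge2L$ the left side is zero, and for the other pairs $k_{ij}/m_j\le\omega^2$. Summing~(\ref{Q2}) in~(\ref{Qsum}), we arrive at~(\ref{echo}).

Now take a linear space of solutions of~(\ref{var}) that satisfy~(\ref{cone}) and are parametrized by their data $(y(0),\dot y(0))\in\mathbb R^{2dN}$. Let $\Lambda_t$ send these data to $(y(t),\dot y(t))$. By~(\ref{cone}), $\Lambda_t$ is invertible and
\begin{equation}\label{Lnorm}
\|\Lambda_t^{\pm1}\|\le e^{4\omega|t|}.
\end{equation}
The matrix $\dot\Lambda_t\Lambda_t^{-1}$ sends $(y(t),\dot y(t))$ to $(\dot y(t),\ddot y(t))$. Its trace is the sum of $\xi\cdot\ddot y_i(t)$ over the solutions~(\ref{data}), where $i=1,\dots,N$ and $\xi$ runs through an orthonormal basis. Jacobi's formula and~(\ref{echo}) give
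\begin{equation}\label{Jacobi}
\Big|\frac d{dt}\ln\det\Lambda_t+\sigma(R(t))\Big|\le\eta\,\sigma_0(R(t))\qquad\text{if }[t-3h,t]\subset I .
\end{equation}

To speak of phase volume one must assign a prehistory to each initial state. Let $R(t;z)$ be slow motions on $[0,T]$, labelled by their initial states $z=(R(0),\dot R(0))$ from an open set $\Omega\subset\mathbb R^{2dN}$. We call this family \textbf{regular} if $R(t;z)$ is $C^1$ in $(t,z)$ for $t\le0$ and
\begin{equation}\label{regular}
|R(t;z)-R(t;\tilde z)|\le2\|z-\tilde z\|\qquad(-h\le t\le0).
\end{equation}
Free flight before $t=0$ is one example. Put $\Phi_t(z)=(R(t;z),\dot R(t;z))$.

Differences of motions of a regular family fall under case (a). So the motions depend continuously on $z$, and $\Phi_t$ is injective. Near a given $z$, the delays on $[0,T]$ have a positive lower bound. On successive time steps of this length, (\ref{motion}) is an ordinary differential equation for each particle. By the implicit function theorem its right side is continuously differentiable in $(R_i,z)$. Induction over the steps shows that $\Phi_t$ is $C^1$ and that the derivatives of $R$ with respect to $z$ solve~(\ref{var}). By~(\ref{regular}) these derivatives also fall under case (a). Hence $\partial\Phi_t/\partial z$ is a matrix $\Lambda_t$ as above.

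Finally, let $f_0$ be a bounded probability density with compact support in $\Omega$, and let $f_t$ be its image under $\Phi_t$. A change of variables gives, for the Gibbs entropy,
\begin{equation}
S(t)=-\int f_t\ln f_t\,dz=S(0)+\int f_0\ln J_t\,dz,\qquad J_t=\det\frac{\partial\Phi_t}{\partial z}.
\end{equation}
Thus we have proved the following $H$-theorem.

\medskip\noindent\textbf{Theorem 1.} \emph{Assume~(\ref{slow}). For every regular family, $\Phi_t$ is a $C^1$ diffeomorphism onto its image, and}
\begin{equation}\label{main}
\Big|\frac d{dt}\ln J_t+\sigma(R(t))\Big|\le\eta\,\sigma_0(R(t)),\qquad 3h\le t\le T .
\end{equation}
\emph{If the configurations visited by the family satisfy}
\begin{equation}\label{gamma}
\sigma(R)-\eta\,\sigma_0(R)\ge\gamma>0,
\end{equation}
\emph{then for $3h\le t_1<t_2\le T$}
\begin{equation}
J_{t_2}\le e^{-\gamma(t_2-t_1)}J_{t_1},\qquad S(t_2)\le S(t_1)-\gamma\,(t_2-t_1).
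\end{equation}

In particular, $f_{t_2}$ equals neither $f_{t_1}$ nor its image under reversal of the velocities. This holds for every time dependence of the external forces that respects the hypotheses.

Condition~(\ref{gamma}) is easy to meet, because $\sigma/\sigma_0$ does not depend on $c$, while $\eta=O(1/c)$ for bounded speeds. We give two examples.
\begin{enumerate}
\item Take Lennard-Jones or repulsive Coulomb particles in a harmonic trap, with $d\ge2$. Then $\tr K^2=W''(r)^2+(d-1)W'(r)^2/r^2>0$ at all distances. The states with Newtonian energy $E\le E_1$ form a compact set without collisions. So, after a cutoff of $W$ at distances not attained, (\ref{slow}) and~(\ref{gamma}) hold on this whole set for all large $c$. The retarded forces differ from the instantaneous ones by $O(1/c)$, and hence $\dot E=O(1/c)$. Motions prepared by free flight with $E<E_0<E_1$ therefore satisfy the hypotheses for a time at least proportional to $c$.
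\item Take equal masses $m$, no external forces, and $k_{ij}\in\{0,k\}$. Call two particles partners if $k_{ij}=k$ and $r_{ij}<2L$. Let each particle have between $1$ and $\nu$ partners, and put $\omega^2=\nu k/m$. Then
\begin{equation}\label{ratio}
\frac\sigma{\sigma_0}=\frac2{3d\nu}\,\frac{\langle r^3\tr K^2\rangle}{k^2L^3},\qquad \sigma_0\ge\frac{dN\omega^4h^3}\nu,
\end{equation}
where the average is over pairs of partners. If this intensive ratio stays above a number $\theta\ge2\eta$, then~(\ref{gamma}) holds with $\gamma=\theta dN\omega^4h^3/2\nu$. The required value of $c$ does not grow with $N$, and the rate is extensive.
\end{enumerate}

\section{Bounded motions}\label{bounded}

We now dispense with ensembles and with condition~(\ref{regular}). Let the external forces be independent of time. Let $\mathcal C$ be a compact set of admissible configurations on which~(\ref{gamma}) holds. Denote by $\mathcal A\subset\mathbb R^{2dN}$ the set of states $(R(0),\dot R(0))$ of all slow motions on $I=\mathbb R$ that never leave $\mathcal C$.

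The difference of two such motions is bounded, so it falls under case (b). By~(\ref{cone}), each $z\in\mathcal A$ determines its motion, and the motion depends continuously on $z$. This defines a flow $\Phi_t$ on $\mathcal A$.

The accelerations are bounded on $\mathcal C$. By the Arzel\`a--Ascoli theorem, any sequence of such motions has a subsequence that converges in $C^1$ on bounded intervals. The delays converge too, so the limit solves~(\ref{motion}). Hence $\mathcal A$ is compact. The same argument applies to the shifts $R(t+t_n)$, $t_n\to\infty$, of a slow motion on $[0,\infty)$ that stays in $\mathcal C$. All limit states of such a motion therefore lie in $\mathcal A$.

To estimate the size of $\mathcal A$ we use the theorem of Douady and Oesterl\'e~\cite{DO}, in the form given in~\cite[Ch.~V, Theorem~3.1]{Temam}. Let a continuous map $\Phi$ send a compact subset $\mathcal A$ of a Euclidean space onto itself. Suppose that there are uniformly bounded linear maps $\Lambda(z)$ with
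\begin{equation}\label{unif}
\Phi(\tilde z)-\Phi(z)-\Lambda(z)(\tilde z-z)=o(\|\tilde z-z\|)\quad\text{uniformly for }z,\tilde z\in\mathcal A .
\end{equation}
Let $\alpha_1\ge\alpha_2\ge\dots$ be the singular values of $\Lambda(z)$. If $\sup_z\alpha_1\cdots\alpha_p\,\alpha_{p+1}^{\,s}<1$ for an integer $p\ge0$ and some $0<s\le1$, then the Hausdorff dimension of $\mathcal A$ is at most $p+s$.

Along the motion through $z\in\mathcal A$, the equations~(\ref{var}) have exactly one solution with given data at $t=0$ and with the growth allowed in case (b). Indeed, substitute~(\ref{var}) into~(\ref{taylor}) with $t=0$. The estimate following~(\ref{taylor}) shows that the right side is a contraction in the norm $\sup_{s\le0}e^{4\omega s}|y(s)|$. The fixed point extends to $t>0$ by steps. These solutions define matrices $\Lambda_t(z)$ that obey~(\ref{Lnorm}) and~(\ref{Jacobi}).

Let us check~(\ref{unif}) for $\Phi_T$ and $\Lambda_T(z)$, with $T>0$ fixed. If it fails, then by compactness it fails along sequences $z_n\ne\tilde z_n$ with a common limit $z$, for which $\zeta_n=(\tilde z_n-z_n)/\|\tilde z_n-z_n\|$ has a limit $\zeta$. Consider the differences of the two motions divided by $\|\tilde z_n-z_n\|$. By~(\ref{ineq}) and~(\ref{cone}), they are bounded by $e^{4\omega|t|}$, and a subsequence converges in $C^1$ on bounded intervals. By~(\ref{diff}) and the continuity of $K_{ij}$ and $\partial F_i$, the limit solves~(\ref{var}) along the motion through $z$. Its initial data are $\zeta$, so by uniqueness
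\[
\frac{\Phi_T(\tilde z_n)-\Phi_T(z_n)}{\|\tilde z_n-z_n\|}\to\Lambda_T(z)\zeta
\]
along the subsequence. The same argument, applied to the solutions of~(\ref{var}) along the motions through $z_n$, gives $\Lambda_T(z_n)\zeta_n\to\Lambda_T(z)\zeta$. This contradicts the choice of the sequences and proves~(\ref{unif}).

By~(\ref{Jacobi}) and~(\ref{gamma}), $0<\det\Lambda_T\le e^{-\gamma T}$. By~(\ref{Lnorm}), every singular value is at least $C^{-1}e^{-4\omega T}$, where $C$ comes from the equivalence of norms and does not depend on $T$ or $z$. For $p+s=2dN-\kappa$ it follows that
\begin{equation}
\alpha_1\cdots\alpha_p\,\alpha_{p+1}^{\,s}\le C^{\kappa}e^{(4\omega\kappa-\gamma)T}.
\end{equation}
This is less than $1$ for large $T$ whenever $0<\kappa<\gamma/4\omega$. All these $\kappa$ are below $2dN$, since $\gamma\le\sigma\le\frac23dN\omega^4h^3$. Thus we obtain the second result.

\medskip\noindent\textbf{Theorem 2.} \emph{Assume~(\ref{slow}), let the external forces be independent of time, and let~(\ref{gamma}) hold on a compact set $\mathcal C$ of admissible configurations. Then $\mathcal A$ is compact and}
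\begin{equation}\label{dim}
\dim_H\mathcal A\le2dN-\frac\gamma{4\omega}.
\end{equation}
\emph{In particular, $\mathcal A$ has Lebesgue measure zero. Every slow motion that stays in $\mathcal C$ for all $t\ge0$ approaches $\mathcal A$, whatever its prehistory.}

\medskip
Hence no such motion is recurrent unless its initial state lies in one fixed null set. Without retardation, almost every state of a compact energy shell is recurrent. In the second example of Sec.~\ref{volume}, the loss of dimension in~(\ref{dim}) is at least $\theta dN\eps^3/8\nu$.

\section{Small oscillations}\label{small}

One might expect the contraction to bring the system to a stable state of rest. We show that it does not. Near an equilibrium, condition~(\ref{gamma}) is not needed at all.

Let the external forces be independent of time, and consider an equilibrium with distinct positions. In~(\ref{var}) we then have $P_{ij}=1$, constant delays $\tau_{ij}=r_{ij}/c$, and constant symmetric matrices $K_{ij}=K_{ji}$. We assume that not all $K_{ij}$ vanish. In this section $h$ is the largest delay of a pair with $K_{ij}\ne0$, and $\omega>0$ is any number with $\|\partial F_i\|+\sum_j\|K_{ij}\|\le m_i\omega^2$ for all $i$. Instead of~(\ref{slow}) we require only
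\begin{equation}\label{fifth}
\eps=\omega h\le\frac15 .
\end{equation}

Solutions of the form $y_i=m_i^{-1/2}C_ie^{\lambda t}$ exist when
\begin{equation}\label{char}
\Delta(\lambda)=\det\big(\lambda^2+D-A(\lambda)\big)=0 .
\end{equation}
Here $D$ is block diagonal with blocks $D_i$, and $\|D\|\le\omega^2$. The matrix $A(\lambda)$ has blocks $A_{ij}e^{-\lambda\tau_{ij}}$, where $A_{ij}=K_{ij}/\sqrt{m_im_j}$ and $A_{ii}=0$. The symmetric $N\times N$ matrix $a=(\|A_{ij}\|)$ is similar to $(\|K_{ij}\|/m_i)$, whose row sums are at most $\omega^2$. Hence $\|a\|\le\omega^2$.

Put $G=(\lambda^2+D)^{-1}$. If $|\lambda|\ge2\omega$ and $\operatorname{Re}\lambda\ge-2\omega$, then $\|GA\|\le e^{2\eps}/3<1/2$, and $\lambda$ is not a root. Near the circle $|\lambda|=2\omega$ we have the standard expansion
\begin{equation}\label{logdet}
\ln\frac{\Delta(\lambda)}{\det(\lambda^2+D)}=-\sum_{n\ge2}\frac1n\tr(GA)^n,
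\end{equation}
in which the term $n=1$ is absent because $A_{ii}=0$. The right side is single-valued. By the argument principle, (\ref{char}) has exactly $2dN$ roots $\lambda_s$ in $|\lambda|<2\omega$, counted with multiplicity. All other roots have $\operatorname{Re}\lambda<-2\omega$.

We compute the sums $p_1=\sum_s\lambda_s$ and $p_3=\sum_s\lambda_s^3$. The trace of $(GA)^n$ is a sum over closed loops $i_1\to i_2\to\dots\to i_n\to i_1$ of coupled particles. Let $t_1,\dots,t_n$ be the delays on the links of a loop, and let $\Theta\le nh$ be their sum. The loop contributes
\[
e^{-\lambda\Theta}\tr\big(G_{i_1}A_{i_1i_2}\cdots G_{i_n}A_{i_ni_1}\big)=e^{-\lambda\Theta}\sum_{l\ge n-2}g_l\,\lambda^{-2l-4},
\]
where each block $G_i$ has been expanded in powers of $D_i/\lambda^2$. The zeros of $\det(\lambda^2+D)$ come in opposite pairs, so their odd power sums vanish. For $q=1$ and $q=3$, we multiply the derivative of~(\ref{logdet}) by $\lambda^{4-q}$ and integrate by parts over the circle. This gives the exact sum rules
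\begin{equation}\label{sumrule}
p_{4-q}=-(4-q)\sum_{n\ge2}\frac1n\sum_{\text{loops}}\ \sum_{l\ge n-2}\frac{g_l\,\Theta^{2l+q}}{(2l+q)!}.
\end{equation}
The terms with $l=0$ have $n=2$, $g_0=\tr A_{ij}^2$ and $\Theta=2\tau_{ij}$. Their total is
\begin{equation}\label{lead}
-(4-q)\,\frac{2^{q-1}}{q!}\,M_q,\qquad M_q=\sum_{i\ne j}\frac{\tau_{ij}^{\,q}\tr K_{ij}^2}{m_im_j}>0 .
\end{equation}

The remaining terms can be bounded by the same $M_q$. By the triangle inequality, no link of a loop takes longer than $\Theta/2$. Hence $\sum_{\alpha<\alpha'}t_\alpha t_{\alpha'}=\frac12(\Theta^2-\sum_\alpha t_\alpha^2)\ge\Theta^2/4$. Comparing the $\ell^2$ and $\ell^q$ norms of the numbers $\sqrt{t_\alpha t_{\alpha'}}$, of which there are fewer than $n^2$, we get
\begin{equation}\label{triangle}
\Theta^q\le2^q\,n^{(q-1)/2}\sum_{\alpha<\alpha'}(t_\alpha t_{\alpha'})^{q/2}.
\end{equation}

The coefficient $g_l$ is a signed sum of $\binom{l+1}{n-1}$ traces, each with $l-n+2$ factors $D_i$. For given $\alpha<\alpha'$, we bound each trace by using the Frobenius norm $\|\cdot\|_F$ on the links $\alpha,\alpha'$ and the operator norm on all other factors. Put $Z_{ij}=\tau_{ij}^{q/2}\|A_{ij}\|_F$. The sum over loops of the link factors, weighted by $(t_\alpha t_{\alpha'})^{q/2}$, is
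\[
\tr\big(Z\,a^{\alpha'-\alpha-1}Z\,a^{\,n-1-\alpha'+\alpha}\big)\le\|Z\|_F^2\,\|a\|^{n-2}\le M_q\,\omega^{2n-4}.
\]
Together with~(\ref{triangle}) and $\Theta\le nh$, this gives
\begin{equation}
\sum_{\text{loops}}|g_l|\,\Theta^{2l+q}\le2^q\,n^{(q-1)/2}\binom n2\binom{l+1}{n-1}(n\eps)^{2l}M_q .
\end{equation}

For $l\ge1$ and $n\le l+2$ we have $q!\,n^{(q-1)/2}/(2l+q)!\le1/(2l+1)!$. Also, $\sum_n(n-1)\binom{l+1}{n-1}=(l+1)2^l$. So the terms of~(\ref{sumrule}) with a given $l\ge1$, divided by~(\ref{lead}), have total modulus at most $c_l\eps^{2l}$, where
\[
c_l=\frac{(l+1)\,2^l\,(l+2)^{2l}}{(2l+1)!}.
\]
Here $c_1=6$ and
\[
\frac{c_{l+1}}{c_l}=\frac{(l+2)^3}{(l+1)^2(2l+3)}\Big(1+\frac1{l+2}\Big)^{2l+2}<\frac{27}{20}\,e^2<10 .
\]
The whole relative error is thus at most $6\eps^2/(1-10\eps^2)\le10\eps^2$. Since $\frac23M_3=\sigma$, we have shown that
\begin{equation}\label{p13}
|p_1+\sigma|\le10\eps^2\sigma,\qquad |p_3+3M_1|\le30\eps^2M_1 .
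\end{equation}

Write $\lambda_s=u_s+iv_s$. From~(\ref{fifth}), (\ref{p13}) and $\sigma\le\frac23h^2M_1$ we find
\begin{equation}
\sum_su_s\big(4\omega^2-u_s^2+3v_s^2\big)=4\omega^2p_1-p_3\ge\Big(\frac95-\frac{56}{375}\Big)M_1\ge\frac85M_1 .
\end{equation}
Each bracket on the left lies between $0$ and $16\omega^2$, and there are $2dN$ terms. So the largest $u_s$ is at least $M_1/(20\,dN\omega^2)$. Thus we reach the third result.

\medskip\noindent\textbf{Theorem 3.} \emph{At every equilibrium with some $K_{ij}\ne0$ and with $\omega h\le1/5$, the sum of the $2dN$ rightmost roots of~(\ref{char}) is negative. It equals $-\sigma$ up to a relative error $10\,\omega^2h^2$. Nevertheless, one of these roots satisfies}
\begin{equation}\label{growth}
\operatorname{Re}\lambda\ge\frac1{10\,dN\omega^2c}\sum_{i<j}\frac{r_{ij}\tr K_{ij}^2}{m_im_j}>0 .
\end{equation}

For the toy model~\cite{Toy}, with $\omega_0^2=k/m$, the sum of the four rightmost roots is therefore $-\frac43\omega_0^4\tau^3$, up to a relative error $10\,\omega_0^2\tau^2$.

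Some restriction on the delay is necessary. Take two particles on a line, joined by a spring with $k/m_1=1$ and $k/m_2=b\ll1$. Then $\omega=1$, $h=\tau$, and~(\ref{char}) becomes
\begin{equation}
(\lambda^2+1)(\lambda^2+b)=b\,e^{-2\lambda\tau}.
\end{equation}
A root with $\operatorname{Re}\lambda\ge0$ satisfies $|\lambda^2+1|\,|\lambda^2+b|\le b$, so it is close to $0$ or $\pm i$. By Rouch\'e's theorem there are four roots near these points. They are the translation mode $\lambda=0$, a root $-2b\tau+O(b^2)$, and a pair with real part $\frac b2\sin2\tau+O(b^2)$. For $\pi/2<\tau<\pi$ and small $b$, no mode grows. Hence the constant $1/5$ in Theorem~3 cannot be replaced by any number above $\pi/2$.

\section{Conclusion}

For slow particles with weakly retarded pair forces, the following facts have been established.
\begin{enumerate}
\item Liouville's theorem is replaced by the law~(\ref{main}), whose rate~(\ref{Gamma}) is a sum of squares. Under condition~(\ref{gamma}), the Gibbs entropy of the particles is strictly monotone, without coarse graining.
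\item Under the same condition, the motions that remain slow and confined approach a set of measure zero, whose dimension obeys~(\ref{dim}). Poincar\'e recurrence fails for almost every state.
\item Every equilibrium of coupled particles that satisfies~(\ref{fifth}) has a growing mode, with the rate~(\ref{growth}).
\end{enumerate}

Two remarks delimit these results.
\begin{enumerate}
\item Within the model~(\ref{motion}), they give a precise form and a proof to the thesis of~\cite{Toy} that retardation alone makes both few-body and many-body systems irreversible. The model contains no self-force and no velocity-dependent factors of the Li\'enard--Wiechert type, and nothing is claimed for forces that contain them.
\item This irreversibility is not an approach to thermal equilibrium. The entropy of the particles decreases, as it does in other dissipative systems, where the contraction rate is interpreted as entropy passed to the surroundings~\cite{Ruelle}. We also do not assert that a typical motion remains slow and confined forever.
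\end{enumerate}

\end{document}
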